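# Global solvability of electrohydrodynamic flows with variable conductivity and permittivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous incompressible fluid driven by the Maxwell stress of an applied electric field. The conductivity and the permittivity depend on a scalar $\theta$ which is carried by the flow, and which may diffuse and be produced by Joule heating. The system covers the Ohmic (leaky dielectric) model, electrothermal flows and dielectrophoretic convection. In general its energy balance does not close and the stress is not square integrable. Without regularizing the force and with no smallness assumption, we prove that global weak solutions exist in dimensions two and three, with kinetic energy bounded uniformly in time. The electrodes may have edges, the initial value of $\theta$ is only bounded, and in the absence of Joule heating the diffusivity may vanish. For positive diffusivity the solution is unique in dimension two, and in dimension three for Stokes flow. In these cases it is strong for positive times if the boundary conditions are smooth and unmixed. Under such boundary conditions, and for $H^1$ initial values of $\theta$, we also obtain three-dimensional solutions of Leray–Hopf type.

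## 1. Introduction

Let a weakly conducting or dielectric liquid fill a smooth bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$. Its motion under an applied voltage is modeled by

$$u_t+\delta\operatorname{div}(u\otimes u)-\Delta u+\nabla\pi=\operatorname{div}\big(\varepsilon(\theta)\nabla\Phi\otimes\nabla\Phi\big)+f(\theta),\qquad \operatorname{div}u=0,\tag{1.1}$$

$$\theta_t+u\cdot\nabla\theta-\kappa\Delta\theta=\beta\,\sigma(\theta)|\nabla\Phi|^2,\tag{1.2}$$

$$\operatorname{div}\big(\sigma(\theta)\nabla\Phi\big)=0\tag{1.3}$$

in $\Omega\times(0,\infty)$. The unknowns are the velocity $u$, the electric potential $\Phi$, a temperature or concentration $\theta$, and the pressure $\pi$, which absorbs the isotropic part of the Maxwell stress. The functions $\sigma$, $\varepsilon$ and $f$ are the conductivity, the permittivity and the buoyancy force, and $\kappa,\beta\ge0$. We take $\delta=1$ for Navier–Stokes flow and $\delta=0$ for Stokes flow. Density and viscosity are normalized to one.

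Let $\Gamma_e\subset\Gamma:=\partial\Omega$ be the electrodes and let $\Gamma_h\subset\Gamma$ be the set where $\theta$ is prescribed. We impose

$$\begin{gathered}u=0\ \text{on }\Gamma,\qquad \Phi=\Phi_b\ \text{on }\Gamma_e,\qquad \sigma(\theta)\partial_n\Phi=0\ \text{on }\Gamma\setminus\Gamma_e,\\ \theta=\theta_b\ \text{on }\Gamma_h,\qquad \kappa\,\partial_n\theta=0\ \text{on }\Gamma\setminus\Gamma_h,\qquad u(0)=u_0,\qquad\theta(0)=\theta_0.\end{gathered}\tag{1.4}$$

Several standard models have this form.

- For $\beta=0$ we get the Ohmic model of electrokinetic instability, in which the charge relaxes instantaneously [19, 22].
- If also $\kappa=0$ and $\theta_0$ takes two values, we get the Taylor–Melcher model [23] for two fluids of equal viscosity and density, without surface tension and charge convection.
- For $\beta>0$ the system describes electrothermal flow [25].
- For $\beta=0$ and $\sigma=\varepsilon$, equation (1.3) is Gauss' law, and we get the thermo-electro-hydrodynamic Boussinesq equations [24].

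The last of these models was analyzed by Gerstner [12] and by Gerstner and Heuveline [13]. Its force, which equals $-\frac12|\nabla\Phi|^2\nabla\varepsilon(\theta)$ up to a gradient, is cubic in first derivatives, and in those works it is replaced by regularized or linearized versions. Large-data results are available for the Nernst–Planck–Navier–Stokes system (see, e.g., [6]), but they rely on a free energy which has no counterpart here. To our knowledge, global existence for the unmodified problem (1.1)–(1.4) with large data has been open, even for $d=2$.

There are two obstacles. First, outside special cases such as $\sigma=\varepsilon$, $\kappa=\beta=0$, nothing cancels the power of the Maxwell stress in the energy balance. To estimate it one needs $\nabla\Phi\in L^4$, while (1.3) gives only slightly more than $\nabla\Phi\in L^2$. Second, the $L^4$ bound is false in general. Even for constant $\sigma$, the field grows like the inverse square root of the distance to the edge of an electrode.

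We use instead the Hölder continuity of $\Phi$, which holds whatever the regularity of $\theta$. It places $\nabla\Phi$ in a Morrey space which is subcritical for the Navier–Stokes equations, so that $\nabla\Phi\otimes\nabla\Phi$ and $u\otimes u$ can be treated alike. We then write $u=v+w$. The field $v$ solves a strongly damped Navier–Stokes system which carries the whole electric stress, and it stays small in the Morrey space for all times. The remainder $w$ has finite energy and dissipation.

Splittings of this kind go back to Calderón [2], and the large damping parameter is familiar from the stochastic Navier–Stokes equations [7]. For the Navier–Stokes equations in Morrey spaces see [20]. Hölder estimates for the potential were used for the thermistor problem in [26], and for a Darcy pressure in [3].

Section 2 collects the preliminary estimates. Weak solutions are constructed in Section 3 and their uniqueness is studied in Section 4. Section 5 deals with strong solutions and with solutions of finite dissipation. Section 6 lists some questions left open, and Section 7 is an appendix on the Stokes semigroup.

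## 2. Notation and preliminary results

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the pairing of $L^2(\Omega)$, and we set $Q_T=\Omega\times(0,T)$ and $\Omega_r(x)=\Omega\cap B_r(x)$. Let $\mathcal V$ be the space of divergence-free fields in $C^\infty(\overline\Omega)^d$ which vanish on $\Gamma$. Its closures in $L^2$ and $H^1$ are $H$ and $V$. Our convention for tensors is $(a\otimes b,\nabla\zeta)=((b\cdot\nabla)\zeta,a)$.

The Helmholtz projection is $P$. The Stokes operator is $A$, with first eigenvalue $\lambda_1$, and $S(t)=e^{-tA}P$. The operator $S(t)\operatorname{div}$ is defined by $(S(t)\operatorname{div}G,g)=-(G,\nabla S(t)g)$.

A relatively open set $D\subset\Gamma$ is *admissible* if, near each point of its relative boundary, it lies on one side of a Lipschitz curve (of a point, if $d=2$). The sets $\emptyset$ and $\Gamma$ are admissible. The space $H^1_D$ consists of the functions in $H^1(\Omega)$ with zero trace on $D$.

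Given $m\in(0,2)$ and $1\le q<\infty$, let $X^q$ be the Morrey space with norm

$$\|g\|_{X^q}=\sup_{x\in\Omega,\ r>0}\Big(r^{m-d}\int_{\Omega_r(x)}|g|^q\Big)^{1/q},$$

and let $X^\infty=L^\infty$. Only radii $r\le\operatorname{diam}\Omega$ matter. Hölder's inequality holds in this scale, $X^s\subset X^q\subset L^q$ for $s\ge q$, and

$$r^{-d}\int_{\Omega_r(x)}|g|\le Cr^{-m/q}\|g\|_{X^q}.\tag{2.1}$$

The space $L^\infty(I;X^q)$ consists of the measurable functions on $\Omega\times I$ whose $X^q$ norm is essentially bounded in time.

Since $\Omega$ has the cone property, every $g\in W^{1,1}(\Omega)$ satisfies

$$|g(x)|\le Cr^{-d}\int_{\Omega_r(x)}|g|+C\int_{\Omega_r(x)}\frac{|\nabla g(y)|}{|x-y|^{d-1}}\,dy\tag{2.2}$$

for a.e. $x$ and all $0<r\le1$ (see [1, Chap. 4]). This gives the following classical trace inequality.

**Lemma 2.1.** *Set $N(g)=\|g\|_{H^1}^{m/2}\|g\|^{1-m/2}$. For $a\in X^2$ and $g\in H^1(\Omega)$,*

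$$\|ag\|\le C\|a\|_{X^2}N(g).\tag{2.3}$$

*Moreover, let $a_n$ be bounded in $L^\infty(0,T;X^2)$ and $g_n$ be bounded in $L^2(0,T;H^1)$. If $a_n\to a$ and $g_n\to g$ in $L^2(Q_T)$, then $a_ng_n\to ag$ in $L^2(Q_T)$.*

*Proof.* Let $\|a\|_{X^2}=1$ and fix $b\in(d-2,d-m)$. By (2.2) and the Cauchy–Schwarz inequality,

$$|g(x)|^2\le Cr^{-d}\int_{\Omega_r(x)}|g|^2+Cr^{2-d+b}\int_{\Omega_r(x)}\frac{|\nabla g(y)|^2}{|x-y|^b}\,dy.$$

A dyadic decomposition gives $\int_{\Omega_r(y)}|a(x)|^2|x-y|^{-b}dx\le Cr^{d-m-b}$. Multiplying by $|a(x)|^2$ and integrating, we obtain

$$\|ag\|^2\le Cr^{-m}\|g\|^2+Cr^{2-m}\|\nabla g\|^2.$$

The choice $r=\|g\|/\|g\|_{H^1}$ yields (2.3).

By (2.3) and Hölder's inequality in time, $a_n(g_n-g)\to0$ in $L^2(Q_T)$. The convergence $(a_n-a)g\to0$ is clear for bounded $g$. It extends to all $g\in L^2(0,T;H^1)$ by density and (2.3). ∎

Next we recall the Meyers and De Giorgi estimates for mixed boundary conditions (see [17] and [9], respectively).

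**Proposition 2.2.** *Let $\Gamma_e\ne\emptyset$ be admissible, let $a$ be measurable with $0<a_0\le a\le a_1$, and let $G\in L^\infty(\Omega)^d$. Let $\Psi\in H^1_{\Gamma_e}$ satisfy $(a\nabla\Psi+G,\nabla\psi)=0$ for all $\psi\in H^1_{\Gamma_e}$. Then*

$$\|\Psi\|_{W^{1,p_0}}+\|\Psi\|_{C^\alpha(\overline\Omega)}\le C\|G\|_{L^\infty},$$

*where $p_0>2$, $\alpha\in(0,1)$ and $C$ depend only on $\Omega,\Gamma_e,a_0,a_1$.*

**Lemma 2.3.** *There exist $m\in(0,2)$, $p\in(2,4)$ and $C$, with the same dependence, such that $\|\nabla\Psi\|_{X^p}\le C\|G\|_{L^\infty}$.*

*Proof.* Let $\|G\|_{L^\infty}=1$, $x\in\Omega$ and $r\le\operatorname{diam}\Omega$. Put $k=0$ if $B_{2r}(x)$ meets $\Gamma_e$, and $k=\Psi(x)$ otherwise. Then $|\Psi-k|\le Cr^\alpha$ in $\Omega_{2r}(x)$. If $\chi$ is a cutoff between $B_r(x)$ and $B_{2r}(x)$, we may test with $\chi^2(\Psi-k)$, and we find

$$\int_{\Omega_r(x)}|\nabla\Psi|^2\le Cr^{d-2+2\alpha}.$$

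For $\tau\in(0,1)$ and $p=2+\tau(p_0-2)$, Hölder's inequality gives $\int_{\Omega_r(x)}|\nabla\Psi|^p\le Cr^{(1-\tau)(d-2+2\alpha)}$. If $\tau$ is small, then $p<4$ and the last exponent equals $d-m$ with $0<m<2$. ∎

The following lemma is proved in Section 7.

**Lemma 2.4.** *Let $1<q<\infty$, $q\le s\le\infty$ and $\mu=\frac m2(\frac1q-\frac1s)$. For all $t>0$,*

$$\|S(t)g\|_{X^s}\le C\min\{t,1\}^{-\mu}\|g\|_{X^q},\qquad \|S(t)\operatorname{div}G\|_{X^s}\le C\min\{t,1\}^{-\frac12-\mu}\|G\|_{X^q}.$$

Finally, the Stokes operator has maximal $L^r$–$L^q$ regularity for $1<q,r<\infty$ [15], and the domain of its square root is the solenoidal subspace of $W^{1,q}_0$ [14]. Consequently

$$\Big\|\int_0^tS(t-s)\operatorname{div}G(s)\,ds\Big\|_{L^r(0,T;W^{1,q}_0)}\le C_T\|G\|_{L^r(0,T;L^q)}.\tag{2.4}$$

## 3. Existence of weak solutions

We make the following assumptions.

**(H1)** $\Gamma_e$ and $\Gamma_h$ are admissible, and $\Gamma_e\neq\emptyset$.

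**(H2)** $\sigma,\varepsilon:\mathbb R\to\mathbb R$ and $f:\mathbb R\to\mathbb R^d$ are bounded and Lipschitz, and $\inf\sigma>0$.

**(H3)** $\Phi_b$ and $\nabla\Phi_b$ belong to $L^\infty(\Omega\times(0,\infty))$. Moreover $\theta_b\in H^1(\Omega)\cap L^\infty(\Omega)$, with $\theta_b=0$ if $\Gamma_h=\emptyset$.

**(H4)** Either $\kappa>0$ and $\beta\ge0$, or $\kappa=\beta=0$ and $\Gamma_h=\emptyset$.

For a measurable function $\theta$, let $\Phi[\theta](t)\in\Phi_b(t)+H^1_{\Gamma_e}$ be the variational solution of (1.3). Set

$$F[\theta]=\varepsilon(\theta)\nabla\Phi[\theta]\otimes\nabla\Phi[\theta],\qquad j[\theta]=\beta\sigma(\theta)|\nabla\Phi[\theta]|^2.$$

From now on $m$ and $p$ are given by Lemma 2.3 with $a_0=\inf\sigma$ and $a_1=\sup\sigma$, and

$$\gamma:=\frac12-\frac m{2p}>0.$$

Applying that lemma to $\Phi[\theta]-\Phi_b$, we obtain a constant $C_0$, independent of $\theta$, such that

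$$\|\nabla\Phi[\theta](t)\|_{X^p}+\|F[\theta](t)\|_{X^{p/2}}\le C_0\quad\text{for a.e. }t>0.\tag{3.1}$$

**Definition 3.1.** Let $u_0\in H$ and $\theta_0\in L^\infty(\Omega)$. A triple $(u,\theta,\Phi)$ with $\Phi=\Phi[\theta]$ is a *global weak solution* of (1.1)–(1.4) if the following hold for every $T>0$.

1. $u\in C_w([0,T];H)\cap L^2(0,T;W^{1,p/2}_0)$ and $u(0)=u_0$. Moreover $u=v+w$, with $v\in L^\infty(0,T;X^p)$ and $w\in L^\infty(0,T;H)\cap L^2(0,T;V)$.
2. $\theta\in L^\infty(Q_T)\cap C([0,T];L^2)$ and $\theta(0)=\theta_0$. If $\kappa>0$, then $\theta-\theta_b\in L^2(0,T;H^1_{\Gamma_h})$.
3. For all $\zeta\in\mathcal V$ and all $\psi\in C^\infty(\overline\Omega)$ vanishing on $\Gamma_h$, we have, in $\mathcal D'(0,T)$,

$$\frac d{dt}(u,\zeta)+(\nabla u,\nabla\zeta)=(\delta\,u\otimes u-F[\theta],\nabla\zeta)+(f(\theta),\zeta),\tag{3.2}$$

$$\frac d{dt}(\theta,\psi)+\kappa(\nabla\theta,\nabla\psi)=(\theta u,\nabla\psi)+(j[\theta],\psi).\tag{3.3}$$

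**Theorem 3.2.** *Assume (H1)–(H4), and let $d\in\{2,3\}$ and $\delta\in\{0,1\}$. For every $u_0\in H$ and $\theta_0\in L^\infty(\Omega)$ there exists a global weak solution such that*

$$\|u(t)\|\le e^{-\lambda_1t/4}\|u_0\|+C\qquad\text{for all }t\ge0,\tag{3.4}$$

*where $C$ does not depend on $u_0,\theta_0,\kappa,\beta$. For some $K\ge1$, its splitting satisfies $v(0)=0$,*

$$\frac d{dt}(v,\zeta)+(\nabla v,\nabla\zeta)+K(v,\zeta)=(\delta\,v\otimes v-F,\nabla\zeta)\qquad\text{for all }\zeta\in\mathcal V,\tag{3.5}$$

*with $F=F[\theta]$, and, for all $t\ge0$,*

$$\frac12\|w(t)\|^2+\int_0^t\|\nabla w\|^2\le\frac12\|u_0\|^2+\int_0^t\big[\delta(v\otimes w,\nabla w)+(Kv+f(\theta),w)\big].\tag{3.6}$$

**Remark 3.3.** If $\beta=0$, the proof gives $|\theta|\le M_0:=\max\{\|\theta_0\|_{L^\infty},\|\theta_b\|_{L^\infty}\}$. In that case (H2) is needed only on $[-M_0,M_0]$.

We first solve (3.5) for a given stress. We then decouple the system by a time delay, derive uniform estimates, and remove the delay.

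### 3.1. The damped problem

By (2.3) and Poincaré's inequality we can fix $\eta>0$ such that

$$\big\||a||g|\big\|\le\tfrac12\|\nabla g\|\qquad\text{whenever }\|a\|_{X^p}\le\eta,\ g\in V.\tag{3.7}$$

For $K\ge1$ let $\mathcal BG(t)=\int_0^te^{-K(t-s)}S(t-s)\operatorname{div}G(s)\,ds$.

**Lemma 3.4.** *There is $K\ge1$ with the following property. If $T>0$ and $\|F\|_{L^\infty(0,T;X^{p/2})}\le C_0$, then the equation*

$$v=\mathcal B(F-\delta\,v\otimes v)$$

*has a unique solution with $\|v\|_{L^\infty(0,T;X^p)}\le\eta$. This solution belongs to $C_w([0,T];H)$, satisfies (3.5) with $v(0)=0$, and is bounded in $L^2(0,T;W_0^{1,p/2})$ independently of $F$. If in addition $F\in L^2(Q_T)$, then $v\in L^2(0,T;V)$ and*

$$\|\nabla v\|_{L^2(Q_T)}\le2\|F\|_{L^2(Q_T)}.\tag{3.8}$$

*Proof.* By Lemma 2.4, the norm of $\mathcal B:L^\infty(0,T;X^{p/2})\to L^\infty(0,T;X^p)$ is at most

$$C\int_0^\infty e^{-Kt}\min\{t,1\}^{\gamma-1}dt\le C_1K^{-\gamma}.$$

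Choose $K$ so that $C_1K^{-\gamma}(C_0+\eta^2)\le\eta$ and $4C_1K^{-\gamma}\eta\le1$. Then $v\mapsto\mathcal B(F-\delta v\otimes v)$ is a contraction of the ball of radius $\eta$.

The fixed point takes values in $H$, and (3.5) follows from the integral equation. Hence $t\mapsto(v(t),\zeta)$ is Lipschitz for each $\zeta\in\mathcal V$, which gives weak continuity. The Sobolev bound follows from (2.4).

For $G\in L^2(Q_T)$, the energy estimate for the linear Stokes system gives $\|\nabla\mathcal BG\|_{L^2(Q_T)}\le\|G\|_{L^2(Q_T)}$. By (3.7), the Picard iterates starting from zero therefore satisfy

$$\|\nabla v^{k+1}\|_{L^2(Q_T)}\le\|F\|_{L^2(Q_T)}+\tfrac12\|\nabla v^k\|_{L^2(Q_T)}.$$

This proves (3.8). ∎

The constant $K$ is now fixed. It does not depend on $T$, and by uniqueness $v|_{[0,t]}$ depends only on $F|_{[0,t]}$.

### 3.2. Approximating problem

Let $P_n$ be the orthogonal projection of $H$ onto the span $V_n$ of the first $n$ Stokes eigenfunctions. Set $\kappa_n=\kappa$ if $\kappa>0$, and $\kappa_n=1/n$ otherwise. We look for $(v_n,w_n,\theta_n)$ as follows. Put

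$$\tilde\theta_n(t)=\begin{cases}0,&t\le1/n,\\ \theta_n(t-1/n),&t>1/n,\end{cases}$$

and let $\Phi_n=\Phi[\tilde\theta_n]$, $F_n=F[\tilde\theta_n]$, $j_n=j[\tilde\theta_n]$ and $f_n=f(\tilde\theta_n)$.

The field $v_n$ is given by Lemma 3.4 with $F=F_n$. The field $w_n(t)\in V_n$ satisfies $w_n(0)=P_nu_0$ and, for all $\zeta\in V_n$,

$$(w_n',\zeta)+(\nabla w_n,\nabla\zeta)=\delta(w_n\otimes w_n+v_n\otimes w_n+w_n\otimes v_n,\nabla\zeta)+(Kv_n+f_n,\zeta).\tag{3.9}$$

Set $u_n=v_n+w_n$ and $U_n=P_nu_n$. The function $\theta_n\in\theta_b+L^2(0,T;H^1_{\Gamma_h})$ satisfies $\theta_n(0)=\theta_0$ and, for all $\psi\in H^1_{\Gamma_h}$,

$$\langle\theta_n',\psi\rangle+\kappa_n(\nabla\theta_n,\nabla\psi)=(\theta_nU_n,\nabla\psi)+(j_n,\psi).\tag{3.10}$$

If $\tilde\theta_n$ is known on $[0,k/n]$, these three problems can be solved in turn on that interval. Indeed, (3.9) is a system of ordinary differential equations whose solution stays bounded by (3.12) below. Problem (3.10) is linear with bounded drift, and $|(j_n,\psi)|\le C\|\psi\|_{H^1}$ by (3.1) and (2.3). This determines $\tilde\theta_n$ on $[0,(k+1)/n]$. By induction the approximate solution exists for all times.

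### 3.3. Proof of Theorem 3.2

**Step 1: the velocity.** Take $\zeta=w_n$ in (3.9). Since $v_n,w_n\in H$, the first and third trilinear terms vanish, so

$$\frac12\frac d{dt}\|w_n\|^2+\|\nabla w_n\|^2=\delta(v_n\otimes w_n,\nabla w_n)+(Kv_n+f_n,w_n).\tag{3.11}$$

By (3.7), the first term on the right is at most $\frac12\|\nabla w_n\|^2$. Hence

$$\frac d{dt}\|w_n\|^2+\frac12\|\nabla w_n\|^2\le C,\tag{3.12}$$

where $C$ depends only on $\Omega$, $K$, $\eta$ and $\sup|f|$. Thus $\|w_n(t)\|^2\le e^{-\lambda_1t/2}\|u_0\|^2+C$, and $w_n$ is bounded in $L^2(0,T;V)$ for every $T$.

**Step 2: the scalar.** Let $k\ge M_0$ and test (3.10) with $(-\theta_n-k)_+$ and with $g_k=(\theta_n-k)_+$. The convective term vanishes in both cases. Since $j_n\ge0$, we get $\theta_n\ge-M_0$. If $\beta=0$, we also get $\theta_n\le M_0$.

Suppose now that $\beta>0$, so that $\kappa>0$. On $Q_T$ let $d\nu=j_n\,dx\,dt$, and write

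$$|g|_E^2=\sup_{t\le T}\|g(t)\|^2+\int_0^T\|g\|_{H^1}^2,\qquad q=\frac p2,\qquad s=3-\frac1q>2.$$

By (3.1), $j_n^{q/2}$ is bounded in $L^\infty(0,T;X^2)$. Hölder's inequality, (2.3) and the bound $\|g\|_{L^3(Q_T)}\le C|g|_E$ give

$$\int_{Q_T}|g|^s\,d\nu\le\Big(\int_{Q_T}j_n^qg^2\Big)^{1/q}\Big(\int_{Q_T}|g|^3\Big)^{1-1/q}\le C|g|_E^s.$$

The test function $g_k$ therefore yields

$$|g_k|_E^2\le C\int_{Q_T}g_k\,d\nu\le C|g_k|_E\,\nu(\theta_n>k)^{1-1/s}.$$

It follows that

$$(l-k)^s\,\nu(\theta_n>l)\le C\,\nu(\theta_n>k)^{s-1}\qquad\text{for }l>k\ge M_0.$$

Since $s-1>1$ and $\nu(Q_T)\le CT$, Stampacchia's iteration lemma provides $M_T\ge M_0$, independent of $n$, with $\nu(\theta_n>M_T)=0$. Then $|g_{M_T}|_E=0$. In all cases we have shown that

$$|\theta_n|\le M_T\quad\text{in }Q_T.\tag{3.13}$$

Next take $\psi=\theta_n-\theta_b$. The convective term reduces to $-(\theta_nU_n,\nabla\theta_b)$, which is bounded by Step 1 and (3.13). Hence $\sqrt{\kappa_n}\,\nabla\theta_n$ is bounded in $L^2(Q_T)$. If $\kappa=0$, the same test gives $\|\theta_n(t)\|\le\|\theta_0\|$.

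**Step 3: compactness.** All limits are taken along a subsequence, chosen diagonally in $T$. For each Stokes eigenfunction $\zeta$, the functions $(v_n,\zeta)$ and $(w_n,\zeta)$ are Lipschitz in time, uniformly for large $n$. Therefore $v_n\to v$ and $w_n\to w$ in $C_w([0,T];H)$, and hence in $C([0,T];H^{-1})$.

Both $V$ and $W^{1,p/2}\cap L^p$ are compactly embedded in $L^2$, the latter because $p>2$. By Ehrling's lemma, $v_n\to v$ and $w_n\to w$ in $L^2(Q_T)$. It follows that $U_n\to u:=v+w$ in $L^2(Q_T)$. Lemma 2.1 also gives

$$v_n\otimes w_n\to v\otimes w\quad\text{in }L^2(Q_T).\tag{3.14}$$

If $\kappa>0$, then $\theta_n'$ is bounded in $L^2(0,T;(H^1_{\Gamma_h})')$. The Aubin–Lions lemma gives $\theta_n\to\theta$ in $L^2(Q_T)$, and the limit belongs to $C([0,T];L^2)$.

If $\kappa=0$, let $\theta$ be the weak-$*$ limit of $\theta_n$, and extend $u$ and $\theta$ by zero outside $\Omega$. The test functions in (3.10) need not vanish on $\Gamma$, so $\theta$ solves $\theta_t+\operatorname{div}(u\theta)=0$ in all of $\mathbb R^d$, with initial value $\theta_0$. The field $u$ is divergence free, has compact support and belongs to $L^2(0,T;W^{1,p/2}(\mathbb R^d))$. By the theorem of DiPerna and Lions [8], bounded solutions for such fields are renormalized and belong to $C([0,T];L^2)$. In particular $\|\theta(t)\|=\|\theta_0\|\ge\|\theta_n(t)\|$, and again $\theta_n\to\theta$ strongly in $L^2(Q_T)$.

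By continuity of translations, $\tilde\theta_n\to\theta$ in $L^2(Q_T)$, and we may assume convergence almost everywhere. Let $\Phi=\Phi[\theta]$. Subtracting the equations for $\Phi_n$ and $\Phi$ gives

$$\|\nabla(\Phi_n-\Phi)\|_{L^2(Q_T)}\le C\|(\sigma(\tilde\theta_n)-\sigma(\theta))\nabla\Phi\|_{L^2(Q_T)},$$

which tends to zero by dominated convergence. Thus $F_n\to F[\theta]$ and $j_n\to j[\theta]$ in $L^1(Q_T)$, while $f_n\to f(\theta)$ in $L^2(Q_T)$.

**Step 4: the limit.** These convergences yield (3.3), (3.5) and the initial conditions. They also yield the limit form of (3.9), first for eigenfunctions and then, by density, for all $\zeta\in V$. Adding it to (3.5) we obtain (3.2).

Estimate (3.4) follows from Step 1 and the bound $\|v_n\|_{X^p}\le\eta$. Finally, (3.6) follows by integrating (3.11) and using (3.14) and weak lower semicontinuity. ∎

## 4. Uniqueness

Since $u$ may have infinite dissipation, we compare velocities in $V'$. This norm was used for the Navier–Stokes–Cahn–Hilliard system in [16].

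**Theorem 4.1.** *Assume (H1)–(H3) and $\kappa>0$. Let $(u_i,\theta_i,\Phi_i)$, $i=1,2$, be weak solutions with the same boundary data and with initial data $(u_{0i},\theta_{0i})$. If $d=3$ and $\delta=1$, assume also that*

$$u_1,u_2\in L^\infty(0,T;X^2)+L^r(0,T;L^s),\qquad \frac2r+\frac ds=1,\quad d<s<\infty.\tag{4.1}$$

*Then $z=u_1-u_2$, $\vartheta=\theta_1-\theta_2$ and $\Psi=\Phi_1-\Phi_2$ satisfy*

$$\sup_{t\le T}\big(\|z\|_{V'}^2+\|\vartheta\|^2\big)+\int_0^T\big(\|z\|^2+\|\nabla\vartheta\|^2+\|\nabla\Psi\|^2\big)\le C\big(\|u_{01}-u_{02}\|_{V'}^2+\|\theta_{01}-\theta_{02}\|^2\big),$$

*where $C$ depends on $T$, the data and the norms of the two solutions. In particular, the weak solution is unique if $d=2$ or $\delta=0$.*

*Proof.* If $d=2$, Ladyzhenskaya's inequality gives (4.1) with $r=s=4$. So (4.1) is available whenever $\delta=1$.

*The electric terms.* By (3.1), $e=|\nabla\Phi_1|+|\nabla\Phi_2|$ is bounded in $X^2$. From (1.3) and (2.3) we get

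$$\|\nabla\Psi\|\le C\|e\vartheta\|\le CN(\vartheta).\tag{4.2}$$

Write $F_i=F[\theta_i]$ and $j_i=j[\theta_i]$. Pointwise, $|F_1-F_2|+|j_1-j_2|\le Ce\,(e|\vartheta|+|\nabla\Psi|)$. Hence

$$\int_\Omega\big(|F_1-F_2|+|j_1-j_2|\big)|g|\le CN(\vartheta)N(g)\qquad\text{for }g\in H^1(\Omega).\tag{4.3}$$

*The velocity.* If $\delta=1$, let $b_i$ be the component of $u_i$ in $L^r(0,T;L^s)$. By (2.3) and the Gagliardo–Nirenberg inequality, every $\zeta\in D(A)$ satisfies

$$\big\||u_i||\nabla\zeta|\big\|\le C\|A\zeta\|^{m/2}\|\nabla\zeta\|^{1-m/2}+C\|b_i\|_{L^s}\|A\zeta\|^{d/s}\|\nabla\zeta\|^{1-d/s}.\tag{4.4}$$

We have $(\nabla z,\nabla\zeta)=(z,A\zeta)$ for $\zeta\in\mathcal V$, and $u_1\otimes u_1-u_2\otimes u_2=u_1\otimes z+z\otimes u_2$. Thus (3.2), (4.3) and (4.4) show that $z_t\in L^2(0,T;D(A)')$. We may therefore test with $y=A^{-1}z$, for which $\|\nabla y\|=\|z\|_{V'}$. Using (4.4) and Young's inequality for the convective term, we obtain

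$$\frac12\frac d{dt}\|\nabla y\|^2+\frac78\|z\|^2\le h(t)\|\nabla y\|^2-(F_1-F_2,\nabla y)+(f(\theta_1)-f(\theta_2),y),\tag{4.5}$$

with $h\in L^1(0,T)$. Now apply (4.3) and the bound $N(\nabla y)\le C\|z\|^{m/2}\|\nabla y\|^{1-m/2}$. Since $m<2$,

$$\frac12\frac d{dt}\|\nabla y\|^2+\frac34\|z\|^2\le(h+C)\|\nabla y\|^2+CN(\vartheta)^2.\tag{4.6}$$

*The scalar.* Equation (3.3) extends to $\psi\in H^1_{\Gamma_h}$, and $\vartheta_t\in L^2(0,T;(H^1_{\Gamma_h})')$. As $\vartheta$ is bounded, $\vartheta^2\in H^1(\Omega)$ for a.e. $t$, and so $(\vartheta u_2,\nabla\vartheta)=0$. Let $M\ge1$ be a bound for $|\theta_1|$ in $Q_T$. Testing with $\vartheta$ and using (4.3), we find

$$\frac12\frac d{dt}\|\vartheta\|^2+\frac\kappa2\|\nabla\vartheta\|^2\le\frac{M^2}{2\kappa}\|z\|^2+CN(\vartheta)^2.\tag{4.7}$$

Multiply (4.7) by $a=\kappa/M^2$ and add (4.6). Because $m<2$, the term $CN(\vartheta)^2$ is at most $\frac{a\kappa}4\|\nabla\vartheta\|^2+C\|\vartheta\|^2$. We arrive at

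$$\frac12\frac d{dt}\big(\|\nabla y\|^2+a\|\vartheta\|^2\big)+\frac14\|z\|^2+\frac{a\kappa}4\|\nabla\vartheta\|^2\le(h+C)\big(\|\nabla y\|^2+a\|\vartheta\|^2\big).$$

Gronwall's lemma and (4.2) complete the proof. ∎

## 5. Strong solutions and finite dissipation

To obtain more regularity we exclude the edge singularities. The next assumption covers, for instance, a liquid between two concentric electrodes held at different temperatures.

**(H5)** $\kappa>0$, $\Gamma_e=\Gamma$ and $\Gamma_h\in\{\emptyset,\Gamma\}$. Moreover $\nabla^2\Phi_b\in L^\infty(\Omega\times(0,\infty))$ and $\theta_b\in C^2(\overline\Omega)$.

**Theorem 5.1.** *Assume (H1)–(H5), and let $d=2$ or $\delta=0$. Let $u_0\in H$ and $\theta_0\in L^\infty(\Omega)$. Then, for all $0<\tau<T$ and $1<r<\infty$, the unique weak solution satisfies*

$$u,\theta\in L^r(\tau,T;W^{2,r})\cap W^{1,r}(\tau,T;L^r),\qquad\Phi\in L^\infty(\tau,T;W^{2,r}).$$

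*Equations (1.1)–(1.3) hold almost everywhere, with $\nabla\pi\in L^r(\Omega\times(\tau,T))$.*

The second result applies to the three-dimensional Navier–Stokes case as well.

**Theorem 5.2.** *Assume (H1)–(H5), and let $d\in\{2,3\}$ and $\delta\in\{0,1\}$. Let $u_0\in H$, $\theta_0\in L^\infty(\Omega)$ and $\theta_0-\theta_b\in H^1_{\Gamma_h}$. Then the solution constructed in Theorem 3.2 satisfies, for every $T>0$,*

$$u\in L^2(0,T;V),\qquad\theta\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad\nabla\Phi\in L^4(Q_T).$$

*Moreover, for all $t\ge0$,*

$$\frac12\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le\frac12\|u_0\|^2+\int_0^t\big[(f(\theta),u)-(F[\theta],\nabla u)\big].\tag{5.1}$$

### 5.1. Proof of Theorem 5.1

In this proof, "locally" means on compact subintervals of $(0,\infty)$. Testing (3.2) with eigenfunctions shows that, for $0\le t_0<t$,

$$u(t)=S(t-t_0)u(t_0)+\int_{t_0}^tS(t-s)\big[\operatorname{div}(F[\theta]-\delta\,u\otimes u)+f(\theta)\big]ds.\tag{5.2}$$

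**Step 1: $u$ is locally bounded in $X^p$.** If $\delta=0$, this follows from (5.2), Lemma 2.4, (3.1) and the $L^2$–$L^\infty$ smoothing of $S(t)$.

Let $d=2$ and $\delta=1$. By Hölder's inequality $L^{2p/m}\subset X^p$, and by the Gagliardo–Nirenberg inequality $w\in L^{1/\gamma}(0,T;L^{2p/m})$. Hence $R(t):=1+\|u(t)\|_{X^p}$ satisfies

$$\int_0^TR(t)^{1/\gamma}dt<\infty\quad\text{for every }T.\tag{5.3}$$

Take $t_0$ with $R(t_0)<\infty$, and regard $\theta$ as given in (5.2). By Lemma 2.4 and the contraction principle, this integral equation has a solution $U$ on $[t_0,t_0+cR(t_0)^{-1/\gamma}]$ with $U(t_0)=u(t_0)$ and $\|U\|_{X^p}\le CR(t_0)$. The constants $c$ and $C$ do not depend on $t_0$.

Both $U$ and $u$ belong to the class (4.1) and solve (3.2) with the same forces. Inequality (4.5) applies to their difference, without its last two terms, and gives $U=u$.

Now fix $t_*>0$. If $t_0+cR(t_0)^{-1/\gamma}\le t_*$ for a.e. $t_0<t_*$, then $R(t_0)^{1/\gamma}\ge c/(t_*-t_0)$, contradicting (5.3). Therefore $u$ is bounded in $X^p$ on a neighborhood of $t_*$.

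**Step 2: $\theta$ is Hölder continuous in space.** Let $e^{\kappa t\Delta}$ be the heat semigroup with homogeneous Dirichlet or Neumann conditions, according to $\Gamma_h$. Its kernel $\mathcal G$ is symmetric and satisfies the Gaussian bounds

$$|\mathcal G(t,x,y)|+\sqrt t\,|\nabla_x\mathcal G(t,x,y)|\le C_Tt^{-d/2}e^{-c|x-y|^2/t},\qquad 0<t\le T.$$

Combining them with (2.1), the semigroup property and interpolation between $L^\infty$ and $W^{1,\infty}$, we get, for $0<b<1$,

$$\|e^{\kappa t\Delta}g\|_{C^b}\le Ct^{-\frac b2-\frac mp}\|g\|_{X^{p/2}},\qquad\|e^{\kappa t\Delta}\operatorname{div}G\|_{C^b}\le Ct^{-\frac{1+b}2-\frac m{2p}}\|G\|_{X^p}.$$

Both powers are integrable at zero if $b<2\gamma$. The function $\theta-\theta_b$ solves the heat equation with source $-\operatorname{div}(\theta u)+j[\theta]+\kappa\Delta\theta_b$. By Duhamel's formula, Step 1 and (3.1), $\theta$ is locally bounded in $C^b(\overline\Omega)$.

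**Step 3: $\nabla\Phi$ and $u$ are locally bounded.** The coefficient $\sigma(\theta)$ is now Hölder continuous. The Schauder estimates for the Dirichlet problem in divergence form show that $\nabla\Phi$, and thus $F[\theta]$ and $j[\theta]$, are locally bounded in $L^\infty$.

Suppose that $u$ is locally bounded in $X^s$ for some $s\in[p,\infty)$, and define $1/\tilde s=\max\{0,1/s-\gamma/m\}$. Then

$$m\Big(\frac2s-\frac1{\tilde s}\Big)\le\frac mp+\gamma<1.$$

By (5.2) and Lemma 2.4, $u$ is locally bounded in $X^{\tilde s}$. After finitely many iterations we reach $L^\infty$.

**Step 4: second derivatives.** Locally, (1.2) is a linear equation with bounded drift and source. Parabolic $L^r$ theory [21, Chap. IV] gives the stated regularity of $\theta$, and in particular $\nabla\theta$ is locally bounded. So is $\Delta\Phi=-\nabla\log\sigma(\theta)\cdot\nabla\Phi$. Hence $\Phi$ is locally bounded in $W^{2,r}$, and $\operatorname{div}F[\theta]$ in $L^r$.

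By (5.2) and (2.4), $\nabla u\in L^r(\Omega\times(\tau,T))$ for every $\tau>0$. Thus $u$ solves a Stokes system whose right-hand side is locally in $L^r$. Maximal regularity [15], applied after a cutoff in time, gives the claims on $u$ and $\pi$. ∎

### 5.2. Proof of Theorem 5.2

**Step 1: a subquadratic bound for the stress.** The estimate below is the analogue of one proved for the Darcy pressure by Cavaterra, Frigeri and Grasselli [3, Sect. 4]. We follow their absorption argument, with (2.3) in place of a fractional interpolation inequality.

Let $\vartheta\in H^2(\Omega)$ with $|\vartheta|\le M_T$, and let $\Phi=\Phi[\vartheta]$. Since $\vartheta$ is Hölder continuous, $\nabla\Phi$ is bounded, and hence $\Phi\in H^2$. Elliptic regularity and the inequality $\|\nabla\vartheta\|_{L^4}^2\le C\|\vartheta\|_{L^\infty}\|\vartheta\|_{H^2}$ give

$$\|\Phi\|_{H^2}\le C\big(1+\|\vartheta\|_{H^2}^{1/2}\|\nabla\Phi\|_{L^4}\big).$$

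On the other hand, (3.1) and (2.3), with $a=|\nabla\Phi|$ and $g=\partial_i\Phi$, give $\|\nabla\Phi\|_{L^4}^4\le C\|\Phi\|_{H^2}^m$. Combining the two bounds,

$$\|\nabla\Phi[\vartheta]\|_{L^4}^4\le C\big(1+\|\vartheta\|_{H^2}^{2\ell}\big),\qquad\ell:=\frac m{4-m}<1.\tag{5.4}$$

**Step 2: uniform estimates.** We return to the approximating problem and put

$$Y_n=\int_0^T\|\nabla\Phi_n\|_{L^4}^4,\qquad Z_n=\int_0^T\|\theta_n\|_{H^2}^2.$$

By (5.4), linear parabolic regularity and induction over the delay intervals, $Y_n$ and $Z_n$ are finite and $\theta_n'\in L^2(Q_T)$. From (5.4), (3.8) and (3.12) we get

$$Y_n\le C(1+Z_n^\ell),\qquad\int_0^T\|\nabla U_n\|^2\le\int_0^T\|\nabla u_n\|^2\le C(1+Y_n).\tag{5.5}$$

Multiply the equation for $\theta_n$ by $-\Delta\vartheta_n$, where $\vartheta_n=\theta_n-\theta_b$. Since $U_n\in\mathcal V$, an integration by parts and (3.13) give

$$(U_n\cdot\nabla\vartheta_n,\Delta\vartheta_n)=-(\nabla\vartheta_n\otimes\nabla\vartheta_n,\nabla U_n)\le C\|\nabla U_n\|\,\|\vartheta_n\|_{H^2}.$$

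The remaining source $j_n+\kappa\Delta\theta_b-U_n\cdot\nabla\theta_b$ has $L^2$ norm at most $C(1+\|\nabla\Phi_n\|_{L^4}^2)$. Using $\|\vartheta_n\|_{H^2}\le C(1+\|\Delta\vartheta_n\|)$, Young's inequality and (5.5), we conclude that

$$\sup_{t\le T}\|\nabla\theta_n(t)\|^2+Z_n\le C(1+Y_n)\le C(1+Z_n^\ell).$$

As $\ell<1$, both $Z_n$ and $Y_n$ are bounded. The regularity assertions follow by weak lower semicontinuity.

**Step 3: the energy inequality.** We now have $v\in L^2(0,T;V)$. By (3.5) and (3.7), also $v_t\in L^2(0,T;V')$, so (3.5) can be tested with $u=v+w$.

The limit form of (3.9) can be tested with $v$. To justify this, extend $v$ by zero to negative times and use its time mollifications $v^\epsilon$. The only delicate term is

$$(w\otimes w,\nabla v^\epsilon)=-(v^\epsilon\otimes w,\nabla w),$$

and its time integral converges by Lemma 2.1.

Add the two resulting identities to (3.6). The terms containing $K$ cancel. The trilinear terms add up to $\delta$ times

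$$(v\otimes v,\nabla w)+\big[-(v\otimes w,\nabla w)-(v\otimes v,\nabla w)\big]+(v\otimes w,\nabla w)=0.$$

This gives (5.1). ∎

## 6. Concluding remarks

For $d=3$ and $\delta=1$, the choice $\Phi_b=0$, $f=0$ reduces (1.1) to the Navier–Stokes equations. Removing (4.1), or extending Theorem 5.1 to this case, would therefore settle the corresponding questions for those equations.

We do not know whether solutions are unique when $\kappa=0$, even in the plane. Our method also uses constant viscosity in an essential way, through Lemma 2.4. A viscosity depending on a rough $\theta$ would require a Stokes theory with measurable coefficients and stresses that are barely integrable. Finally, adding surface tension to the two-phase model requires a bound on the area of the interface, which the estimates for $v$ do not provide.

## 7. Appendix: the Stokes semigroup in Morrey spaces

We derive Lemma 2.4 from the weighted theory of Fröhlich [10, 11].

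**Proposition 7.1.** *Let $1<q<\infty$ and let $\omega$ belong to the Muckenhoupt class $A_q$. Then $P$ is bounded on $L^q_\omega(\Omega)^d$, and $-A$ generates a bounded analytic semigroup on its range. On the domain of $A$, the graph norm is equivalent to the norm of $W^{2,q}_\omega(\Omega)^d$.*

By interpolation of derivatives, $S(t)$ and $\sqrt t\,\nabla S(t)$ are bounded on $L^q_\omega$, uniformly for $0<t\le1$. Since $\omega^{1-q'}\in A_{q'}$, duality gives the same for $\sqrt t\,S(t)\operatorname{div}$. The Hardy–Littlewood maximal operator $\mathcal M$, acting on functions extended by zero, is also bounded on $L^q_\omega$.

*Proof of Lemma 2.4.* We first show that these four families are uniformly bounded on $X^q$. The passage from $A_1$ weights to Morrey norms follows an idea of Chiarenza and Frasca [4].

Suppose the claim fails for one of the families. Then there are operators $L_k$ in it, functions $g_k$ with $\|g_k\|_{X^q}=1$, points $x_k\in\Omega$ and radii $r_k\le\operatorname{diam}\Omega$ such that

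$$r_k^{m-d}\int_{\Omega_{r_k}(x_k)}|L_kg_k|^q\ge4^k.$$

Fix $a\in(d-m,d)$ and define

$$\omega_k(y)=r_k^{m-d}\Big(1+\frac{|y-x_k|}{r_k}\Big)^{-a},\qquad\omega=\sum_{k\ge1}2^{-k}\omega_k.$$

Since $\omega_k\le C|y-x_k|^{-a}$, the function $\omega$ is locally integrable. Since $a<d$, we have $\mathcal M\omega_k\le C\omega_k$ uniformly in $k$. Thus $\omega\in A_1\subset A_q$ (see [5] for these classes).

As $a>d-m$, a dyadic decomposition gives $\int_\Omega|g|^q\omega_k\le C\|g\|_{X^q}^q$ for all $k$ and $g$. Hence $\int_\Omega|g_k|^q\omega\le C$, while $\int_\Omega|L_kg_k|^q\omega\ge2^{k-a}$. This contradicts the uniform boundedness on $L^q_\omega$.

We turn to the smoothing estimate. Let $\|g\|_{X^q}=1$, $\rho=\sqrt t\le1$, $U=S(t)g$ and $h=|U|+\rho|\nabla U|$. We have just shown that $\|h\|_{X^q}+\|\mathcal Mh\|_{X^q}\le C$. We now use Hedberg's pointwise argument [18]. Set $Z=\rho^{m/q}\mathcal Mh$. From (2.1) and (2.2) with $r=\tau\rho$,

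$$\rho^{m/q}|U|\le C\big(\tau^{-m/q}+\tau Z\big),\qquad0<\tau\le1.$$

Where $Z\ge1$, the choice $\tau=Z^{-q/(m+q)}$ gives $\rho^{m/q}|U|\le CZ^{m/(m+q)}$. Where $Z<1$, we use $\rho^{m/q}|U|\le Z$.

If $q\le s\le3q/2$, then $sm/(m+q)\le q$, because $m<2$ and $q>1$. In both regions we therefore have

$$\rho^{ms/q}|U|^s\le CZ^q=C\rho^m(\mathcal Mh)^q,$$

and so $\|U\|_{X^s}\le C\rho^{-m(1/q-1/s)}$. If $q>m$, then (2.1) and (2.2) with $r=\rho$ also give

$$\|U\|_{L^\infty}\le C\rho^{-m/q}+C\rho^{1-m/q}\|\nabla U\|_{X^q}\le C\rho^{-m/q}.$$

Finitely many applications of the semigroup property now cover all $q\le s\le\infty$ for $t\le1$. The second estimate of the lemma follows from the identity $S(t)\operatorname{div}=S(t/2)\,S(t/2)\operatorname{div}$. For $t\ge1$, both estimates follow from the uniform boundedness of $S(t-\frac12):L^q\to L^\infty$. ∎
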